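# Equilibration and Exact Reservoir Subtraction in Polariton Rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** A polariton condensate released in a tilted ring oscillates, settles at the bottom, and shows a blueshift that follows its density. This work treats these effects with an exciton reservoir that responds to the condensate. For a sustained population with uniform gain, the delayed reservoir potential is proved to equilibrate the ring without any phenomenological damping. Every quench approaches the stationary states, and a generic mirror-symmetric quench ends in a single nodeless mode, at any repulsive interaction strength and any tilt. The same response biases the measured interaction constant. This bias is removed exactly, at any oscillation amplitude, by comparing successive times at which the density takes the same value. Three such times suffice for the standard reservoir kinetics, and a sharp interval is obtained when the kinetics is unknown.

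## I. Introduction

Long-lived microcavity polaritons can be followed in real time from a quench to equilibrium. Mukherjee et al. [1] did this in a ring tilted by the cavity wedge and observed damped pendulum oscillations. They reproduced the oscillations qualitatively by simulating a Gross-Pitaevskii equation with a fitted kinetic damping, starting from a wave packet already at the bottom. They also extracted the interaction constant from the oscillating blueshift, using a guessed rise and fall for the exciton reservoir. The guess matters: for one data set the result is 13.5 μeV-μm² with the reservoir and 39.9 μeV-μm² without it.

Later treatments of relaxation still add a damping term to the condensate equation [2–4]. Selection of the ground state has been shown for such a term by a two-mode analysis and numerically [4]. Approach to stationary states has been proved for a parabolic damped equation [5]. That a delayed nonlinearity moves wave energy to low frequency is familiar in optics [6], and the Schrödinger-Debye system has a well-posedness theory [7]. I know of no proof that an exciton reservoir selects the lowest mode from an arbitrarily strong quench.

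The reservoir also remains a central difficulty in measuring the interaction. Existing methods deplete it [8], fit a model of it to excitation spectra [9–11], or fit its frequency response [12]. The review in Ref. [13] regards the ring measurement as stringent because excitons are too heavy to oscillate. An immobile reservoir can nevertheless oscillate by exchanging particles with the condensate, and such coupled dynamics is known [10,14].

This work proves equilibration with an explicit reservoir and gives an exact damping law. It then replaces the guessed reservoir of Ref. [1] by an identity with no fitted reservoir parameter. The results are analytical, and no new data or simulations are reported.

## II. Model

Let $x\in[-\ell,\ell]$ run around the ring, with the bottom at $x=0$, and let $V=\tfrac12V_0[1-\cos(\pi x/\ell)]$. The condensate density is $n=|\psi|^2$. The reservoir density $n_R$ produces the blueshift $W=g_Rn_R$. The equations are

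$$i\hbar\,\partial_t\psi=\Big[-\frac{\hbar^2}{2m}\partial_x^2+V+gn+W+i\Lambda(t)\Big]\psi,\tag{1}$$

$$\partial_tW=F(x,n,W),\tag{2}$$

with $g\ge0$. As in Ref. [1], the net gain $\Lambda$ is uniform in space. There is no kinetic damping. The standard kinetics [15] is

$$F=p(x)-(\gamma_R+Rn)W,\tag{3}$$

with feed $p$, decay rate $\gamma_R$ and stimulated scattering constant $R$.

The equilibration result uses two assumptions.

**(A)** $F$ is real analytic for $n,W\ge0$, and periodic and even in $x$. For $W>0$, both $\partial_nF$ and $\partial_WF$ are negative. Also $F>0$ at $W=0$, while $F<0$ for large $W$ at $n=0$ and for large $n$ at each fixed $W>0$.

**(B)** $\Lambda$ is continuous and integrable, and tends to zero. The particle number therefore has a limit $N_\infty>0$.

Assumption (A) covers Eq. (3) with any even analytic $p>0$, including a pump concentrated at the top. It also allows exciton annihilation and pair scattering.

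Let $W_s(x,n)>0$ be the root of $F=0$. A stationary state has $\psi=e^{-i\mu t/\hbar}\phi(x)$ and $W=W_s(x,|\phi|^2)$. A quench is any initial pair $\psi\not\equiv0$, $W>0$ in the Sobolev space $H^1$. It is mirror-symmetric if both functions are even, as for a pump at the top.

The measurement results below need neither (A) nor (B). They allow a decaying population, local gain, radial structure and kinetic damping.

## III. Pendulum Oscillations

The first question is where a quench ends.

**Result 1.** *Assume (A) and (B).*

*(a) Every quench has a global solution. Its distance, in the supremum norm, from the stationary states with particle number $N_\infty$ tends to zero.*

*(b) A generic mirror-symmetric quench converges uniformly, up to a global phase, to one stationary state without nodes. If $g+\partial_nW_s\ge0$, this is the unique ground state.*

Generic means that the exceptions lie in a countable union of nowhere dense subsets of the mirror-symmetric quenches. Some exceptions must exist, since an excited stationary state is itself a possible initial condition. Nothing is assumed small: the energy, tilt, interaction and reservoir response time are arbitrary. The proof is in Appendices A and B.

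The kinetic damping of Ref. [1] cannot produce this final state. It multiplies the kinetic energy by $1-i\alpha$. For a positive stationary $\phi$, the imaginary part of that equation makes $\phi''$ a constant multiple of $\phi$. On a ring this forces $\phi$ to be uniform, which the tilt forbids.

Near the final state, the reservoir damps every oscillation. Put $c=-\partial_nF$ and $\gamma=-\partial_WF$, evaluated in that state. Both are positive.

**Result 2.** *Consider a linear mode of Eqs. (1) and (2), with $\Lambda=0$, about a positive stationary state. Let its time dependence be $e^{zt}$, with $z=-\Gamma+i\Omega$ and $\Omega\ne0$, and let its density and velocity amplitudes be $\delta n$ and $\delta v$. Then*

$$\Gamma=\frac{|z|^2}{2m}\,\frac{\int c\,|z+\gamma|^{-2}|\delta n|^2\,dx}{\int n\,|\delta v|^2\,dx}>0.\tag{4}$$

Appendix C gives the derivation. For an order-of-magnitude estimate, take a slow reservoir and Thomas-Fermi motion, so that $\Gamma\approx c/2g$. In Eq. (3), $c=g_RG$, where $G=Rn_R$ is the stimulated gain rate. Take $G\approx1/(200\text{ ps})$, the polariton decay rate, and $g/g_R\approx1/3$, roughly the exciton fraction. Then $1/\Gamma\sim130$ ps, of the same order as the observed damping time [1].

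The same response affects the measurement of $g$. For a small modulation at frequency $\Omega$, Eq. (3) gives the in-phase ratio of blueshift to density as

$$g_{\rm app}=g-\frac{g_RG\,\gamma}{\gamma^2+\Omega^2}.\tag{5}$$

The deficit reaches $g_RG/2\Omega$ at $\gamma=\Omega$. With the numbers above and an intensity period of 170 ps, this is about 20% of $g$. A smooth fitted background does not remove it.

To remove it, consider the local potential $U=V+gn+W$ at the bottom of the ring. This is the emission energy with a measurable kinetic correction (Appendix D). Choose a density $n_*$ that is crossed at times $t_0<\dots<t_k$, alternately upward and downward. Write $U_i$, $\dot U_i$ and $\dot n_i\neq0$ for the values at those times.

Suppose the $U_i$ are strictly monotone in $i$. This can be checked from the data, and it holds whenever the reservoir is draining. Define

$$b_i=\prod_{j\ne i}\frac1{U_i-U_j},\qquad \hat g_k=\frac{\sum_i b_i\dot U_i}{\sum_i b_i\dot n_i}.\tag{6}$$

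**Result 3.** *The number $\hat g_k$ is an average, with positive weights, of the measured slopes $\dot U_i/\dot n_i$. For any differentiable $W(t)$,*

$$|\hat g_k-g|=\min_{\deg P<k}\ \max_i\frac{|\dot W(t_i)-P(U_i)|}{|\dot n_i|},\tag{7}$$

*where $P$ is a polynomial. In particular, $\hat g_k=g$ whenever Eq. (2) holds with $F$ a polynomial in $W$ of degree below $k$. Its coefficients may be arbitrary unknown functions of $n$.*

For the standard kinetics, three crossings, which span one period, give

$$g=\frac{(U_1-U_2)\dot U_0-(U_0-U_2)\dot U_1+(U_0-U_1)\dot U_2}{(U_1-U_2)\dot n_0-(U_0-U_2)\dot n_1+(U_0-U_1)\dot n_2}.\tag{8}$$

None of $p$, $\gamma_R$, $R$, $g_R$ or the zero of energy appears. Four crossings also eliminate exciton annihilation and pair scattering. Equation (7) gives the exact error caused by anything left out, such as diffusion or a time-dependent feed.

When the form of the kinetics is unknown, $g$ can still be bracketed. Suppose only that $F$ is continuous and that its slopes in $W$ lie in $[-K,0]$. This says that the reservoir is stable and relaxes no faster than a rate $K$.

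**Result 4.** *Let $n$ and $U$ be continuously differentiable on a closed time interval. A value of $g$ is compatible with these data and some such $F$ if and only if*

$$-K\,\Delta U\le\Delta\dot U-g\,\Delta\dot n\le0\tag{9}$$

*for every pair of times with equal density, ordered so that $\Delta U\ge0$.*

These conditions are linear in $g$, so they define an interval, and no analysis of the same trace under this assumption can narrow it. For three crossings with $\dot n_0>0$ and falling $U_i$, they imply

$$\frac{\dot U_0-\dot U_1}{\dot n_0-\dot n_1}\le g\le\frac{\dot U_2-\dot U_1}{\dot n_2-\dot n_1}.\tag{10}$$

These two bounds do not involve $K$. They also hold for any number of stable reservoir components, provided that each is draining (Appendix E).

If $gn$ is replaced by an unknown function $f(n)$, Eqs. (6)–(8) and (10) apply to $f'(n_*)$. Varying $n_*$ therefore tests, within one streak image, the density dependence of the interaction suggested in Refs. [1,13].

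## IV. Conclusion

A reservoir that is depleted by the condensate and recovers with a delay is enough to equilibrate a tilted ring. Its contribution to the blueshift can be eliminated exactly by comparing times of equal density.

The results have definite limits. Result 1 concerns a one-dimensional, sustained condensate with uniform gain and no exciton diffusion, and it gives no convergence rate. A pulsed condensate eventually decays, so it can follow this model only for a finite time. Without mirror symmetry, persistent currents are not excluded.

Results 3 and 4 apply directly to pulsed single-mode data. They do not reduce the 40% uncertainty of the absolute density calibration in Ref. [1]. A reservoir component that follows the density instantaneously would count as part of $g$. I have not had the raw traces, so no revised value of $g$ is claimed.

## Appendix A: Approach to the stationary states

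Appendices A–C use units with $\hbar=2m=1$. Unmarked norms and inner products are those of $L^2$. The argument here follows LaSalle's invariance principle.

**Free energy.** Since $H^1$ is an algebra in one dimension, Eqs. (1) and (2) are locally well posed in $H^1\times H^1$, forward and backward in time. Going forward, $W$ stays positive because $F>0$ at $W=0$.

For $0<W\le W_s(x,0)$, let $\nu(x,W)\ge0$ be the density at which $F$ vanishes. For larger $W$, put $\nu=0$. By (A), $\nu$ is continuous and $(\nu-n)F\ge0$. Define

$$\mathcal E=\int\Big[|\psi'|^2+(V+W)n+\tfrac12gn^2+\int_W^\infty\nu(x,s)\,ds\Big]dx\ \ge\ \|\psi'\|^2.$$

Differentiation, first for $H^2$ data and then by approximation, gives

$$\dot{\mathcal E}=-\mathcal D+2\Lambda\int\big[|\psi'|^2+(V+W)n+gn^2\big]dx\le-\mathcal D+4|\Lambda|\mathcal E,$$

where $\mathcal D=\int(\nu-n)F\,dx\ge0$. By (B), $\mathcal E$ is bounded and $\int\mathcal D\,dt<\infty$. Hence $\psi$ is bounded in $H^1$, and $n\le n_{\max}$.

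Comparison in Eq. (2) with $n=0$ and $n=n_{\max}$ confines $W$ to a compact subset of $(0,\infty)$. It also gives $\limsup_{t\to\infty}W\le W_s(x,0)$. On this compact range $\partial_WF$ is bounded above by a negative constant. The equation

$$\partial_tW'=\partial_xF+n'\,\partial_nF+W'\,\partial_WF$$

then bounds $W$ in $H^1$. The solution is therefore global.

**Limit solutions.** The time derivatives are bounded in $H^{-1}$. By the Arzelà-Ascoli theorem, any sequence of time translates $t_j\to\infty$ has a subsequence converging uniformly on the ring and on bounded time intervals.

The limit solves the equations with $\Lambda=0$. It has particle number $N_\infty$, and it satisfies $\mathcal D=0$ and $W\le W_s(x,0)$. In this range $n=\nu$ is equivalent to $F=0$, so $F$ vanishes identically. Thus $W$ and $n=\nu(x,W)$ are independent of time. The limit $\psi$ solves a linear equation with the fixed Hamiltonian $H=-\partial_x^2+V+gn+W$, and it is continuous in $H^1$.

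**Only one frequency survives.** The continuity equation makes the current $j=2\,\mathrm{Im}(\bar\psi\psi')$ uniform in $x$.

If $n(x_0)=0$, then $n(x)\le C|x-x_0|$. The inequality $|\psi'|^2\ge j^2/4n$ and integrability then force $j=0$. If $n$ has no zero, $j\int dx/2n$ is a multiple of $2\pi$ and is continuous in time. In both cases $j$ is constant.

On an interval $I$ where $n>0$, the phase gradient $j/2n$ is therefore static, so $\psi(x,t)=s(t)\psi(x,0)$ there. Expand $\psi=\sum_\mu e^{-i\mu t}\phi_\mu$ over the eigenspaces of $H$. Time averaging shows that each $\phi_\mu$ is a multiple of $\psi(\cdot,0)$ on $I$.

A nonzero $\phi_\mu$ cannot vanish on $I$, by uniqueness for ordinary differential equations. It therefore gives $H\psi(\cdot,0)=\mu\psi(\cdot,0)$ on $I$, which can hold for only one $\mu$. Every limit point is stationary, and Result 1(a) follows.

## Appendix B: Selection of the nodeless state

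All functions in this appendix are even. The proof combines dissipation-induced instability [16] with an invariant-cone argument [17].

**1. The limit is a single state.** An even stationary state has $\phi'(0)=0$. Up to a phase it is real, and it is determined by $\phi_0=\phi(0)>0$ and $\mu$. Let $Z$ be the set of pairs $(\phi_0,\mu)$ for which the solution of

$$-\phi''+[V+g\phi^2+W_s(x,\phi^2)]\phi=\mu\phi$$

reaches $x=\ell$ with $\phi'(\ell)=0$. Both $\phi'(\ell)$ and $N=\|\phi\|^2$ are analytic in $(\phi_0,\mu)$ wherever the solution reaches $\ell$.

The set $Z$ is closed in the half-plane $\phi_0>0$. For $g>0$ this follows from the maximum principle, which gives $g\phi^2\le\mu$ on $Z$. For $g=0$, solutions never blow up. By the identity theorem, the interior of $Z$ is also closed. Since $Z$ has no point with $\mu\le0$, its interior is empty.

A planar real-analytic zero set with empty interior is a countable union of points and analytic arcs. On each arc, $N$ is constant or has discrete level sets. Thus, outside a countable set of values of $N$, there are only countably many even stationary states modulo phase.

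The limit set of a trajectory, modulo phase, is compact and connected. If it is countable, it is one point. Since $N_\infty$ is a fixed multiple of the initial particle number, the exceptional quenches lie on countably many spheres. Each sphere is nowhere dense.

**2. A state with nodes has an exponentially growing perturbation.** Let $\phi$ be real and stationary, with a zero. Put

$$L=-\partial_x^2+V+g\phi^2+W_s-\mu.$$

Then $L\phi=0$. The positive ground state $\chi$ of $L$ has a negative eigenvalue and is orthogonal to $\phi$.

Near the phase orbit of $\phi$, write $\psi=e^{i\theta}u$ with $\langle\phi,u\rangle>0$. With $H=-\partial_x^2+V+g|u|^2+W$, this gives

$$\dot u=-i(H-\lambda)u+\Lambda u,\qquad\lambda=\frac{\mathrm{Re}\langle\phi,Hu\rangle}{\mathrm{Re}\langle\phi,u\rangle}.\tag{B1}$$

The derivatives in $\lambda$ can be moved onto the smooth function $\phi$.

Linearize at $\Lambda=0$, with $\delta u=\eta=a+ib$ and $\delta W=\xi$:

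$$\dot a=Lb,\qquad\dot b=-La-2g\phi^2a-\phi\xi+\phi\,\delta\lambda,\qquad\dot\xi=-\gamma\xi-2c\phi a.\tag{B2}$$

Here $\delta\lambda$ is a bounded linear functional. These equations define a group $e^{t\mathcal A}$ on the real Hilbert space $X$ of square-integrable pairs $y=(\eta,\xi)$. They conserve $\langle\phi,a\rangle$ and $\langle\phi,b\rangle$. Let $X_0$ be the subspace where both vanish.

Define

$$Q(y)=\langle a,La\rangle+\langle b,Lb\rangle+\int\Big[2g\phi^2a^2+2\phi a\xi+\frac{\gamma\xi^2}{2c}\Big]dx.$$

For regular solutions, Eq. (B2) and $L\phi=0$ give $\dot Q=-\int\dot\xi^2/c\,dx$. Let $D(y)$ be the resulting decrease of $Q$ over one unit of time. It extends to a bounded nonnegative quadratic form on $X$.

Let $\mathcal K$ be the closed space of time-independent solutions in $X_0$. Adding an element of $\mathcal K$ to $y\in X_0$ leaves $D$ unchanged. It also leaves $Q$ unchanged, because the cross term is proportional to $\langle\phi,a\rangle=0$.

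Since $Q\ge\|\eta'\|^2+C^{-1}\|\xi\|^2-C\|\eta\|^2$, the condition $Q<0$ implies

$$\|\eta\|_{H^1}+\|\xi\|\le C\|\eta\|,\qquad|Q|\le C\|\eta\|^2.\tag{B3}$$

We claim that $D(y)\ge\varepsilon|Q(y)|$, for some $\varepsilon>0$, whenever $y\in X_0$ and $Q(y)<0$. Otherwise, project out $\mathcal K$ and normalize. This gives $y_j\perp\mathcal K$ with $\|\eta_j\|=1$, $Q(y_j)<0$ and $D(y_j)\to0$. By Eq. (B3) and compact embedding, a subsequence has a nonzero weak limit $y\in X_0$ with $y\perp\mathcal K$. Weak lower semicontinuity gives $D(y)=0$.

Along this solution $\dot\xi=0$ for $0\le t\le1$. Equation (B2) then gives $\dot a=0$ and $Lb=0$. An even solution of $Lb=0$ is a multiple of $\phi$, so $b=0$. Hence $y\in\mathcal K$, a contradiction.

Now start from $\eta=i\chi$, $\xi=0$, where $Q<0$. Then $-Q$ grows by at least a factor $1+\varepsilon$ per unit time. By Eq. (B3), $\|\eta\|$ grows exponentially.

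**3. The growth comes from an isolated eigenvalue.** Split $\mathcal A=\mathcal A_0+\mathcal B$, with

$$\mathcal A_0(\eta,\xi)=\big(-i(L+g\phi^2)\eta,\,-\gamma\xi\big).$$

This part generates contractions. Let $\epsilon_k$, which grow like $k^2$, be the eigenvalues of $L+g\phi^2$ in a real eigenbasis. Consider

$$J(t)=\int_0^te^{(t-s)\mathcal A_0}\,\mathcal B\,e^{s\mathcal A_0}\,ds.$$

The bounded operator $\mathcal B$ has three kinds of terms.

- The term $-ig\phi^2\bar\eta$ gives matrix elements of $J$ bounded by $C/(1+|\epsilon_k+\epsilon_l|)$.
- The two couplings between $\eta$ and $\xi$ give rows or columns of norm at most $C/(1+|\epsilon_k|)$, after integration by parts in $s$.
- The $\delta\lambda$ term has rank one.

Thus $J(t)$ is Hilbert-Schmidt, uniformly for $0\le t\le1$. Duhamel's formula gives

$$e^{\mathcal A}=e^{\mathcal A_0}+J(1)+\int_0^1e^{s\mathcal A}\mathcal B\,J(1-s)\,ds.$$

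So $e^{\mathcal A}$ is a contraction plus a compact operator. Its spectrum outside the unit disc consists of isolated eigenvalues of finite multiplicity. By Step 2 there is at least one.

There are consequently numbers $1<r_1<r_2$ and an invariant splitting $X=X_c\oplus X_u$, with $X_u$ nonzero and finite-dimensional. In suitable equivalent norms, $e^{\mathcal A}$ stretches $X_c$ by at most $r_1$ and $X_u$ by at least $r_2$.

Choose a nonzero $e=(\eta_e,\xi_e)\in X_u$ that is the real or imaginary part of an eigenvector of $\mathcal A$. Its eigenvalue has positive real part, so Eq. (B2) shows that $e\in H^1\times H^1$. The conservation laws give $e\in X_0$.

**4. Generic quenches avoid states with nodes.** Let $S(\phi,\delta,T)$ be the closed set of quenches that stay within $\delta$ of the stationary pair for all $t\ge T$. Distance is measured in the supremum norm, modulo phase. Take $T$ large enough that $|\Lambda|\le\delta$ afterward.

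In the gauge (B1), the difference $d$ of two such solutions obeys

$$\dot d=[\mathcal A+\mathcal R(t)]d,\qquad\|\mathcal R(t)\|_{X\to X}\le C\delta.$$

For small $\delta=\delta(\phi)$, each unit time step preserves the cone $\|d_c\|\le\|d_u\|$ and expands $d_u$ by a fixed factor greater than one. Since $d$ is bounded, $d(T)$ cannot be a nonzero element of $X_u$.

The time-$T$ map is open, by backward local well-posedness. If $S$ had an interior point, its image would contain some $(\psi,W)$ and also $(\psi+se^{i\theta}\eta_e,\,W+s\xi_e)$ for small $s\neq0$. These have the same gauge phase, and their difference is $se\in X_u$. This is impossible, so $S$ is nowhere dense.

By separability, countably many balls of radius $\delta(\phi)/2$ cover all stationary states with nodes. A quench converging to such a state belongs to one of countably many sets $S$, with integer $T$. Together with Step 1, this proves generic convergence to a nodeless state.

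**5. Uniqueness.** Suppose $h(x,n)=gn+W_s(x,n)$ is nondecreasing in $n$. Define the static energy

$$\mathcal E_s[\psi]=\int\Big[|\psi'|^2+Vn+\int_0^nh(x,s)\,ds\Big]dx.$$

For a positive stationary $\phi$, the operator $L$ is nonnegative and its kernel is spanned by $\phi$. If $\|\psi\|=\|\phi\|$, convexity gives

$$\mathcal E_s[\psi]-\mathcal E_s[\phi]\ge\langle\psi,L\psi\rangle\ge0.$$

Equality requires $\psi=e^{i\theta}\phi$. Thus $\phi$ is the unique ground state, which completes Result 1(b).

## Appendix C: Damping rate

Equations (B2) also hold about a positive $\phi$, for perturbations of either parity. For a mode with nonreal $z$, we have $\langle\phi,a\rangle=0$. Eliminating $\xi$ gives

$$za=Lb,\qquad zb=-La-2\phi^2\Big(g-\frac c{z+\gamma}\Big)a+\phi\,\delta\lambda.$$

Put $B=\langle b,Lb\rangle=\int\phi^2|(b/\phi)'|^2dx$. It is positive, since $B=0$ would give $a=\xi=0$ and a pure phase rotation. The first equation gives $\langle a,b\rangle=B/\bar z$.

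Pair the second equation with $a$ and take the imaginary part:

$$\frac{2\Gamma\Omega}{|z|^2}B=2\Omega\int\frac{c\,\phi^2|a|^2}{|z+\gamma|^2}\,dx.$$

Substituting $\delta n=2\phi a$ and $B=\tfrac m2\int n|\delta v|^2dx$ gives Eq. (4).

## Appendix D: Finding the interaction strength from level crossings

Allow Eq. (1) to have two spatial dimensions, any local gain, and the kinetic factor $1-i\alpha$. Write $\psi=\sqrt n\,e^{iS}$, with emission energy $E=-\hbar\,\partial_tS$ and velocity $\mathbf v=\hbar\nabla S/m$. Dividing by $\psi$ and taking the real part gives

$$U=E+\frac{\hbar^2}{2m}\frac{\nabla^2\sqrt n}{\sqrt n}-\frac{mv^2}2+\frac{\alpha\hbar}2\,\frac{\nabla\cdot(n\mathbf v)}n.$$

The gain drops out. For given $\alpha$, the right side depends only on the optical field. At the bottom of a mirror-symmetric ring the azimuthal velocity vanishes. The curvature term is about 6 μeV for a length scale of 10 μm and the polariton mass of Ref. [1].

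The proof of Result 3 uses the alternation argument of discrete Chebyshev approximation [18]. The $b_i$ are the weights of a $k$th divided difference. Hence $\sum_ib_iy_i=0$ exactly when the $y_i$ are values $P(U_i)$ of a polynomial of degree below $k$.

Since the $U_i$ are monotone, the $b_i$ alternate in sign. So do the $\dot n_i$. The weights

$$q_i=\frac{b_i\dot n_i}{\sum_jb_j\dot n_j}$$

are therefore positive, and $\hat g_k=\sum_iq_i\dot U_i/\dot n_i$. Using $\dot U=g\dot n+\dot W$, we find

$$\hat g_k-g=\sum_iq_i\,\frac{\dot W(t_i)-P(U_i)}{\dot n_i}$$

for every such $P$. This proves "$\le$" in Eq. (7).

The numbers $\dot W(t_i)-(\hat g_k-g)\dot n_i$ are annihilated by the $b_i$, so they are the values of one such polynomial. That choice gives equality.

Finally, Eq. (2) gives $\dot W(t_i)=F(0,n_*,U_i-V-gn_*)$ at $x=0$. If $F$ is a polynomial in $W$ of degree below $k$, the right side of Eq. (7) vanishes. This proves Result 3.

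## Appendix E: Error bounds on the interaction strength

**Smooth kinetics.** For a general smooth $F$, interpolation at Chebyshev nodes in Eq. (7) gives

$$|\hat g_k-g|\le\frac2{k!}\Big(\frac{|U_k-U_0|}4\Big)^k\,\frac{\max|\partial_W^kF|}{\min_i|\dot n_i|}.$$

The maximum is taken at $n=n_*$, over the range of $W$ spanned by the crossings.

**Measurement errors.** Suppose each slope $\dot U_i/\dot n_i$ is uncertain by at most $\sigma$. Suppose the weights have errors $\delta q_i$, with both sets of weights positive and normalized. Then $\hat g_k$ changes by at most $\sigma$ plus $\tfrac12\sum_i|\delta q_i|$ times the range of the slopes.

**Proof of Result 4.** At equal density, $\Delta W=\Delta U$ and $\Delta\dot W=\Delta\dot U-g\Delta\dot n$. The slope condition on $F$ gives Eq. (9).

Conversely, suppose Eq. (9) holds. Put $W=U-V-gn$ and $\beta(s)=K\max(-s,0)$. The continuous function

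$$\Theta(t,t')=\dot W(t')-\dot W(t)-\beta\big(W(t')-W(t)\big)$$

is nonpositive whenever $n(t)=n(t')$. By compactness, there is a continuous function $\rho\ge0$ with $\rho(0)=0$ such that $\Theta(t,t')\le\rho(|n(t')-n(t)|)$ for all $t,t'$.

Following McShane's extension formula, define

$$F(n,W)=\min_t\Big\{\dot W(t)+\beta\big(W-W(t)\big)+\rho\big(|n-n(t)|\big)\Big\}.$$

This function is continuous, and its slopes in $W$ lie in $[-K,0]$. At $(n(t'),W(t'))$ the minimum is attained at $t=t'$ and equals $\dot W(t')$. The kinetics therefore reproduces the data with the chosen $g$. This proves Result 4.

**Several components.** Let $W=\sum_jW_j$ and $\dot W=F(n,W_1,W_2,\dots)$, with $F$ nonincreasing in each $W_j$. If every component is draining, then at equal density $\dot W$ is at least as large at the later time. Applying this to $(t_0,t_1)$ and $(t_1,t_2)$ gives Eq. (10).
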